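\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{{\langle}}
\def\ra{{\rangle}}
\def\dd{{\mathrm{d}}}
\def\a{{\alpha}}
\def\k{{\kappa}}
\def\t{{\theta}}
\def\l{{\lambda}}
\def\s{{\sigma}}
\def\ve{{\varepsilon}}
\def\CP{{\mathcal P}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}

\begin{document}

\title[The simplex formula for dihedral groups]
{A short proof of the simplex formula for the dihedral intertwining operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Intertwining operator, Dunkl operators, dihedral group, Dirichlet integral}
\subjclass[2020]{33C52; Secondary 33C80, 44A20}

\begin{abstract}
The intertwining operator of a dihedral group with one parameter acts as an integral over a
simplex on functions that depend only on the coordinate along a mirror. This formula is due
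to Xu. We prove it by checking that, on powers of the coordinate, the two sides satisfy the
same recurrence. The check uses only that barycentric coordinates add up to one and that
$\Gamma(z+1)=z\Gamma(z)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R_+$ be a set of positive roots of a finite reflection group on $\RR^d$, let $x\s_v$ be
the reflection of $x$ in the hyperplane $v^\perp$, and let $\k_v\ge0$ be multiplicities
invariant under the group. In \cite{D89} Dunkl introduced the operators
\begin{equation}\label{eq:Dunkl}
  D_i g(x)=\partial_i g(x)+\sum_{v\in R_+}\k_v\,\frac{g(x)-g(x\s_v)}{\la x,v\ra}\,v_i,
  \qquad 1\le i\le d.
\end{equation}
Write $\CP_n^d$ for the homogeneous polynomials of degree $n$. The intertwining operator
\cite{D91} is the unique linear operator $V_\k$ on polynomials such that
\begin{equation}\label{eq:V}
  V_\k 1=1,\qquad V_\k\CP_n^d\subset\CP_n^d,\qquad D_iV_\k=V_\k\partial_i,\quad 1\le i\le d.
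\end{equation}
It is extended to continuous functions by uniform approximation on balls, which is possible
because of R\"osler's bound \cite{R}
\begin{equation}\label{eq:bound}
  |V_\k q(x)|\le\max_{\|a\|\le\|x\|}|q(a)|\qquad\text{for every polynomial } q.
\end{equation}

Explicit integrals for $V_\k$ are rare. This note concerns the one that Xu \cite{X18} found
for the dihedral group $I_k$, $k\ge2$, when all multiplicities are equal to $\l>0$. Here $d=2$,
the positive roots are
$$
  v_\ell=\left(\sin\tfrac{\ell\pi}{k},\,-\cos\tfrac{\ell\pi}{k}\right),\qquad 0\le \ell\le k-1,
$$
the corresponding reflections are written $\s_\ell$, and the intertwining operator is written
$V_\l$. Functions are real valued. The integral is taken over
$$
  T^{k-1}=\{(u_1,\ldots,u_{k-1}): u_0,u_1,\ldots,u_{k-1}\ge0\},\qquad
  u_0:=1-u_1-\cdots-u_{k-1},
$$
and involves the two functions
$$
  c(u)=\sum_{j=0}^{k-1}u_j\cos\tfrac{2j\pi}{k},\qquad
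  s(u)=\sum_{j=0}^{k-1}u_j\sin\tfrac{2j\pi}{k}.
$$

\begin{thm}[Xu]\label{thm:main}
Let $k\ge2$, $\l>0$ and $p\in\{0,1,\ldots,2k-1\}$. For a continuous function $f$ on $\RR$, put
$F_p(x)=f\big(x_1\cos\frac{p\pi}{k}+x_2\sin\frac{p\pi}{k}\big)$. Then
\begin{align}\label{eq:main}
  V_\l F_p(x)=a_\l^{(k)}\int_{T^{k-1}}
  f\Big(&\cos\tfrac{p\pi}{k}\,\big(c(u)x_1+s(u)x_2\big)\\
  &+\sin\tfrac{p\pi}{k}\,\big(c(u)x_2-s(u)x_1\big)\Big)\,
  u_0^{\l}\prod_{j=1}^{k-1}u_j^{\l-1}\,\dd u,\notag
\end{align}
where $a_\l^{(k)}=\Gamma(k\l+1)/\big(\l\,\Gamma(\l)^k\big)$.
\end{thm}

In \cite{X18} the theorem is stated for differentiable $f$, and the constant is defined by
$V_\l1=1$. That condition gives the value above; the expression displayed in the 2018 preprint
is its reciprocal.

Xu's proof applies $D_1$ and $D_2$ to the integral. It treats each divided difference by an
integration by parts, in two cases, and recombines the results by trigonometric identities.
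The same method is much shorter for the analogous formula for symmetric groups \cite{X20}.
De Bie and Lian \cite{DL} gave a second proof of Theorem~\ref{thm:main}. They start from the
Laplace transform of the dihedral Dunkl kernel, obtained in \cite{CDL} from a Poisson kernel,
and invert it by means of Humbert functions. Closest to our argument is an earlier paper of
Maslouhi \cite{M}, which evaluates $V_\l[\la\cdot,y\ra^n]$ as a finite sum when $y$ is fixed by
a reflection. This sum is what one gets by expanding the integral in \eqref{eq:main} for
$f(t)=t^n$. It is found there by inverting the operator $x_1D_1+x_2D_2$ explicitly and then
solving a system of differential equations for a generating function.

We use the same operator, in which all denominators of \eqref{eq:Dunkl} cancel. The recurrence
that it gives for $V_\l[\la\cdot,y\ra^n]$, and the uniqueness of its solution, are known. They
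go back to \cite{D91} and are the basis of \cite{MY,DDY,M}; see also \cite[Section 2.2]{JJLW}.
Our contribution is the observation that the recurrence need not be solved, because the simplex
integral can be seen in a few lines to satisfy it. As a result the proof has no divided
differences, integration by parts, generating functions or integral transforms, and it has no
cases.

Section 2 sets up the notation, and Section 3 contains the whole proof. Section 4 is a
supplement on non-polynomial functions. It includes a short proof of \eqref{eq:bound}, so that
nothing from Dunkl theory is assumed beyond the definition \eqref{eq:V}.

\section{The polygon and the simplex}

\subsection{The polygon}
Fix $p$ and consider the vertices of a regular $k$-gon,
$$
  y_j=\left(\cos\tfrac{(p+2j)\pi}{k},\,\sin\tfrac{(p+2j)\pi}{k}\right).
$$
The indices of $y_j$ and $u_j$ are read modulo $k$. The reflection $\s_\ell$ sends the polar
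angle $\t$ to $\frac{2\ell\pi}{k}-\t$, so that
\begin{equation}\label{eq:perm}
  y_j\s_\ell=y_{\ell-p-j}.
\end{equation}
We have $F_p(x)=f(\la x,y_0\ra)$. By the addition formulas for sine and cosine, the argument of
$f$ in \eqref{eq:main} is
$$
  h(x,u):=\sum_{j=0}^{k-1}u_j\la x,y_j\ra.
$$

\subsection{The simplex}
Let $\dd m=a_\l^{(k)}\prod_{j=0}^{k-1}u_j^{\l-1}\,\dd u$ on $T^{k-1}$. For $\a\in\NN_0^k$ write
$u^\a=u_0^{\a_0}\cdots u_{k-1}^{\a_{k-1}}$ and $|\a|=\a_0+\cdots+\a_{k-1}$. Dirichlet's classical
integral \cite[Section 1.8]{AAR} reads
$$
  \int u^\a\,\dd m=a_\l^{(k)}\,
  \frac{\Gamma(\a_0+\l)\cdots\Gamma(\a_{k-1}+\l)}{\Gamma(|\a|+k\l)}.
$$
Thus $\int u_0\,\dd m=1$, and permuting $u_0,\ldots,u_{k-1}$ does not change the integral of a
polynomial. Moreover, $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{equation}\label{eq:gamma}
  (|\a|+k\l)\int u^\a u_0\,\dd m=(\l+\a_0)\int u^\a\,\dd m.
\end{equation}

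\section{The intertwining operator}

In this notation Theorem~\ref{thm:main} takes the following form.

\begin{thm}\label{thm:main2}
For every continuous function $f$ on $\RR$,
\begin{equation}\label{eq:main2}
  V_\l\big[f(\la\cdot,y_0\ra)\big](x)=\int f\big(h(x,u)\big)\,u_0\,\dd m.
\end{equation}
\end{thm}

\begin{proof}
Let $P_n(x)$ and $Q_n(x)$ be the left and right sides for $f(t)=t^n$. They belong to $\CP_n^2$,
and $P_0=Q_0=1$. We show that both sequences satisfy
\begin{equation}\label{eq:rec}
  (n+k\l)R_n(x)=\l\sum_{\ell=0}^{k-1}R_n(x\s_\ell)+n\la x,y_0\ra R_{n-1}(x),\qquad n\ge1.
\end{equation}

\medskip\noindent
{\it The left side.} Multiplying \eqref{eq:Dunkl} by $x_i$ and summing over $i$ gives
\begin{equation}\label{eq:radial}
  (x_1D_1+x_2D_2)g(x)=\la x,\nabla g(x)\ra+\l\sum_{\ell=0}^{k-1}\big(g(x)-g(x\s_\ell)\big).
\end{equation}
For $g=P_n$ the left member is $n\la x,y_0\ra P_{n-1}(x)$ by \eqref{eq:V}, and
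$\la x,\nabla P_n\ra=nP_n$ by homogeneity. This is \eqref{eq:rec}.

\medskip\noindent
{\it The right side.} Regard $h^n$ as a form of degree $n$ in $k$ independent variables
$u_0,\ldots,u_{k-1}$. Since $\a_0u^\a=u_0\,\partial u^\a/\partial u_0$, applying \eqref{eq:gamma}
to each of its monomials gives
$$
  (n+k\l)Q_n(x)=\int\Big(\l h^n+u_0\frac{\partial h^n}{\partial u_0}\Big)\dd m
  =\l\int h^n\,\dd m+n\la x,y_0\ra Q_{n-1}(x).
$$
By \eqref{eq:perm}, $h(x\s_\ell,u)=\sum_ju_{\ell-p-j}\la x,y_j\ra$. The permutation
$u_j\leftrightarrow u_{\ell-p-j}$ therefore shows that
$Q_n(x\s_\ell)=\int h(x,u)^n\,u_{\ell-p}\,\dd m$. As the $u_j$ add up to $1$, summing over $\ell$
gives $\sum_\ell Q_n(x\s_\ell)=\int h^n\,\dd m$, and \eqref{eq:rec} follows.

\medskip\noindent
{\it Comparison.} Suppose that $P_{n-1}=Q_{n-1}$, and let $M$ be the maximum of $|P_n-Q_n|$ on
the unit circle. Subtracting the two recurrences at a point where $M$ is attained, we get
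$(n+k\l)M\le k\l M$. Hence $M=0$, and $P_n=Q_n$ by homogeneity.

By induction, \eqref{eq:main2} holds for all polynomials $f$. Each side is bounded in absolute
value by $\max_{|t|\le\|x\|}|f(t)|$, the left one by \eqref{eq:bound}, so the Weierstrass theorem
gives \eqref{eq:main2} for all continuous $f$.
\end{proof}

The proof also shows where the restriction to the directions $p\pi/k$ comes from. These are
exactly the directions in which the $k$ reflections carry $y_0$ to the $k$ vertices of its own
polygon, so that the sum over the reflections replaces the factor $u_0$ by
$u_0+\cdots+u_{k-1}=1$.

\section{Remarks on non-polynomial functions}

\subsection{The uniform bound}
The bound \eqref{eq:bound} served only to define $V_\l$ on continuous functions and to pass to the
limit. It too follows from \eqref{eq:radial}. The argument below is a maximum principle
counterpart of the Feynman--Kac proof of R\"osler's theorem given by Jiang, Jing, Liu and Wang
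\cite{JJLW}, which starts from the same identity.

\begin{proof}[Proof of \eqref{eq:bound} for $V_\l$]
The function $g(a,z)=V_\l[q(a+\cdot)](z)$ is a polynomial in $(a,z)\in\RR^2\times\RR^2$. By
\eqref{eq:V}, $g(a,0)=q(a)$, and $D_i$ applied to $g$ in the variable $z$ gives
$\partial g/\partial a_i$. Fix $x$ and $\ve>0$, and let $(a,z)$ maximize $g(a,z)-\ve\|z\|$ on the
compact set $K=\{\|a\|+\|z\|\le\|x\|\}$. The points $(a,z\s_\ell)$ lie in $K$, so
\eqref{eq:radial} gives, at $(a,z)$,
$$
  \la z,\nabla_ag-\nabla_zg\ra=\l\sum_{\ell=0}^{k-1}\big(g(a,z)-g(a,z\s_\ell)\big)\ge0.
$$
The segment $(a+tz,(1-t)z)$, $0\le t\le1$, also lies in $K$. Along it, the function being
maximized has derivative $\la z,\nabla_ag-\nabla_zg\ra+\ve\|z\|\ge\ve\|z\|$ at $t=0$, which
forces $z=0$. Comparing with the point $(0,x)\in K$, we obtain $V_\l q(x)-\ve\|x\|\le q(a)$ with
$\|a\|\le\|x\|$. Now let $\ve\to0$, and apply the result to $q$ and to $-q$.
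\end{proof}

\subsection{The intertwining relations}
What is verified in \cite{X18} is that the integral satisfies $D_iV_\l F_p=V_\l\partial_iF_p$.
This also follows from the polynomial case, and without \eqref{eq:bound}. Since the relation
involves the integral of $f'$, it requires a condition on $f'$, which Theorem~\ref{thm:main}
does not. Denote the right side of \eqref{eq:main2} by $\Phi_f(x)$. On the mirror $v_\ell^\perp$,
the corresponding quotient in \eqref{eq:Dunkl} is read as $2\la v_\ell,\nabla g(x)\ra$, as usual.

\begin{prop}
If $f$ is differentiable and $f'$ is bounded on bounded intervals, then
$$
  D_1\Phi_f=\cos\tfrac{p\pi}{k}\,\Phi_{f'}\qquad\text{and}\qquad
  D_2\Phi_f=\sin\tfrac{p\pi}{k}\,\Phi_{f'}.
$$
\end{prop}

\begin{proof}
For polynomial $f$ this is \eqref{eq:V} combined with \eqref{eq:main2}. In general, fix $x$ and
$r>\|x\|$, and choose a polynomial $f_N$ within $1/N$, in the norm of $C^1[-r,r]$, of the
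function $t\mapsto N\int_t^{t+1/N}f$. Then $f_N\to f$ and $f_N'\to f'$ pointwise and boundedly on
$[-r,r]$. Dominated convergence allows us to differentiate $\Phi_f$ under the integral sign. It
then shows that $\Phi_{f_N}(x)$, $\Phi_{f_N}(x\s_\ell)$, $\nabla\Phi_{f_N}(x)$ and
$\Phi_{f_N'}(x)$ converge to the same expressions for $f$. Hence both identities pass to the
limit.
\end{proof}

\end{document}
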